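\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\int d^4x\,\sqrt{-g}\,}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\large\bf Induced Gravity with Integration Functions}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In topological induced gravity, Newton's constant and the cosmological
constant are integration constants, but the scalar potential is an input.
Existing extensions introduce new auxiliary fields for each coupling, so an
arbitrary function would need infinitely many fields. We construct local,
generally covariant actions with finitely many fields and no parameters in
which the whole potential, the field-dependent Newton coupling and the kinetic
function arise on integrating the field equations. No propagating mode is
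added. We give two mechanisms which make these functions conserved data. For a
real scalar, a reference field obeying coupling-independent global conditions
fixes arbitrary smooth functions from one initial surface, in a class of
solutions containing flat FRW universes and their inhomogeneous deformations.
For a complex scalar with independent real and imaginary gradients, the field
equations force the couplings to be holomorphic, so that their values on any
small region fix them everywhere. In that case we prove a global equivalence,
on any connected space-time, between one action and all the theories with
prescribed holomorphic couplings. Infinitely many couplings are thereby
obtained as integration constants from finitely many fields.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Gravity coupled to a real scalar field is commonly described by the action
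\begin{equation}
S_{ST}=\dv\big[\gamma(\phi)R+\beta(\phi)X-V(\phi)\big],\qquad
X=-\tfrac12\nabla_\mu\phi\nabla^\mu\phi .
\label{ST}
\end{equation}
General relativity corresponds to $\gamma=1/16\pi G$ and $\beta=1$, with the
cosmological constant $\Lambda$ included in $V$. The three functions in
(\ref{ST}) are chosen before any equation is solved, and each of them stands
for infinitely many coupling constants.

Sakharov proposed that gravitational couplings are induced by quantum
fluctuations of matter \cite{Sakharov}. There is also a classical way of
removing a coupling from the action. In the covariant unimodular gravity of
Henneaux and Teitelboim \cite{HT}, $\Lambda$ is a scalar field which a vector
multiplier forces to be constant. Oda used this device to induce gravity at the
classical level \cite{Oda1,Oda2}. In his topological induced gravity
\cite{Oda2}, three numbers are integration constants: $G$, $\Lambda$ and the
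normalization of the matter action. The function $V(\phi)$ is still put in by
hand.

The same device appears in local vacuum energy sequestering \cite{KPSZ} and in
theories with a dynamical Newton or Planck constant \cite{JSVY}. Three-form
multiplets generate finitely many parameters of a superpotential \cite{FLMS}.
The most general version known to us is that of Hajian and Tekin \cite{Hajian}
(see also \cite{MMO}), who promote the couplings of an arbitrary covariant
Lagrangian by adding one scalar and one three-form for each of them. Nojiri has
considered infinitely many couplings, with a separate set of fields for each
one \cite{Nojiri}. In all these constructions the number of fields grows with
the number of couplings, so none gives an arbitrary potential with a finite
field content.

In this article we remove that restriction. We replace the constraint
$\nabla_\mu c=0$ on a coupling field $c$ by
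$\nabla_\mu c=u\nabla_\mu\phi$, where $u$ is one more auxiliary field. Its
general solution contains an integration function, $c=f(\phi)$. The multiplier
term has the Clebsch form familiar from fluid actions \cite{Schutz,Brown}. To
our knowledge it has not been used to generate coupling functions.

Two things must then be shown. The multipliers must neither alter the physical
equations nor obstruct their solutions. In addition, $f$ must be fixed once and
for all, as an integration constant is. The second requirement fails for the
simplest action, and our main results, Theorems \ref{real} and \ref{holo}, give
two ways of meeting it.

Section 2 presents the action and solves its constraints. Section 3 shows that
the vector fields carry no local degrees of freedom. Section 4 constructs
cosmological solutions and exhibits the ambiguity left by the simplest action.
Sections 5 and 6 remove this ambiguity, by a reference field and by analytic
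continuation respectively. Section 7 contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induced gravity with integration functions}

Our basic action is\footnote{The signature is $(-,+,+,+)$, and de Sitter space
has $R>0$. Space-time $M$ is a connected four-manifold, fields are smooth, and
the variations defining the field equations have compact support. Repeated
indices are summed.}
\begin{equation}
S=\dv\Big[c^a\cO_a-\omega_a^\mu\big(\nabla_\mu c^a-u^a\nabla_\mu\phi\big)\Big],
\label{action}
\end{equation}
where
\[
c^a=(\gamma,\beta,\lambda),\qquad \cO_a=(R,X,1).
\]
The scalars $c^a,u^a$ and the vectors $\omega_a^\mu$ are independent fields.
The action contains no parameter and no potential. The bosonic action of
\cite{Oda2} results from deleting $u^a$, integrating by parts and adding
$-\beta V(\phi)$.

It is no harder to treat a more general case. Let $\Psi$ denote the metric and
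the matter fields, and let $Z^I$, $I=1,\dots,k$, be local scalars built from
$\Psi$. For any local action $S_0[\Psi,c^a,u^a_I]$, consider
\begin{equation}
S_0-\dv\omega_a^\mu\big(\nabla_\mu c^a-u^a_I\nabla_\mu Z^I\big).
\label{general}
\end{equation}
For given functions $f^a$ of $k$ variables, define the ordinary theory
\begin{equation}
S_f[\Psi]=S_0\big[\Psi,f^a(Z),\partial_If^a(Z)\big].
\label{Sf}
\end{equation}
In the case (\ref{action}) we have $k=1$ and $Z=\phi$, and $S_f$ is
(\ref{ST}) with $f^a=(\gamma,\beta,-V)$.

Write $\sqrt{-g}\,E_a=\delta S_0/\delta c^a$ and
$\sqrt{-g}\,F_a^I=\delta S_0/\delta u^a_I$. Varying (\ref{general}) with
respect to $\omega$, $c$ and $u$ gives
\begin{gather}
\nabla_\mu c^a=u^a_I\nabla_\mu Z^I, \label{constraint}\\
\nabla_\mu\omega_a^\mu=-E_a,\qquad \omega_a^\mu\nabla_\mu Z^I=-F_a^I .
\label{omega}
\end{gather}
The variation of $\sqrt{-g}$ in the second term of (\ref{general}) is
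multiplied by the constraint (\ref{constraint}). The remaining equations are
therefore
\begin{equation}
\delta_\Psi S_0-\dv\nabla_\mu\big(u^a_I\omega_a^\mu\big)\,\delta Z^I=0
\qquad\text{for all }\delta\Psi ,
\label{Psi}
\end{equation}
where $\delta_\Psi$ is taken at fixed $c$ and $u$.

\begin{theorem}\label{local}
Let $1\le k\le3$, and let $dZ^1\wedge\dots\wedge dZ^k\neq0$ at a point $p$.

(a) Near $p$, every solution of (\ref{general}) has $c^a=f^a(Z)$ and
$u^a_I=\partial_If^a(Z)$ for functions $f^a$ with a unique germ at $Z(p)$, and
$\Psi$ solves the equations of $S_f$.

(b) For any smooth $f^a$, every solution of $S_f$ extends near $p$ to a
solution of (\ref{general}) with $c^a=f^a(Z)$.
\end{theorem}

\begin{proof}
Suppose first that $c=f(Z)$, $u_I=\partial_If(Z)$ and that (\ref{omega}) holds.
Then
\begin{equation}
-\nabla_\mu\big(u^a_I\omega_a^\mu\big)
=\partial_If^a\,E_a+\partial_I\partial_Jf^a\,F_a^J .
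\label{chain}
\end{equation}
By the chain rule, the left side of (\ref{Psi}) is now exactly $\delta S_f$.
This step does not use the independence of the $dZ^I$.

Choose a coordinate box $(Z^I,y^A)$ centered at $p$. Equation
(\ref{constraint}) says that $c^a$ is independent of $y^A$ and that
$u^a_I=\partial c^a/\partial Z^I$. Together with (\ref{chain}), this proves
(a).

For (b) it remains to solve (\ref{omega}). Since $k\le3$, there is a coordinate
$y^1$. Take
\[
\omega_a^I=-F_a^I,\qquad
\sqrt{-g}\,\omega_a^{y^1}
=-\int_0^{y^1}\!dy^1\,\big[\sqrt{-g}\,E_a+\partial_I(\sqrt{-g}\,\omega_a^I)\big],
\]
with all other components zero.
\end{proof}

The bound on $k$ is sharp for this construction. If there are four independent
$Z^I$ and $F_a^I=0$, then (\ref{omega}) gives $\omega_a=0$ and $E_a=0$. This is
impossible for a potential term, for which $E_a=1$.

Thus, where $d\phi\ne0$, the single action (\ref{action}) locally describes all
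the theories (\ref{ST}). The theory induced in \cite{Oda2} is the case of
constant $\gamma$ and $\beta$, with its potential now included in the
integration function $\lambda(\phi)$.

Even the curvature term can be induced. The action
\begin{equation}
\dv\Big[\lambda-\omega^\mu\big(\nabla_\mu\lambda-u_I\nabla_\mu Z^I\big)\Big]
\label{whole}
\end{equation}
gives every $f(R)$ theory for $Z=R$, and every $f(R,\phi,X)$ theory for
$Z^I=(R,\phi,X)$, wherever the gradients of the $Z^I$ are independent. Here the
whole Lagrangian is the integration function.

Finally, for arbitrary functions $\Delta^a$ the multiplier term in
(\ref{action}) is invariant under
\begin{equation}
c^a\to c^a+\Delta^a(\phi),\qquad u^a\to u^a+\Delta^{a\prime}(\phi).
\end{equation}
Any added term $\Delta^a(\phi)\cO_a$ can therefore be removed by a field
redefinition. The constant shift which removes the vacuum energy from the
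action of unimodular gravity is extended to the entire potential.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meaning of the vector fields}

We next show that the auxiliary fields in (\ref{action}) add no propagating
mode. We work where $d\phi\neq0$. Equations (\ref{omega}) now read
\begin{equation}
\nabla_\mu\omega_a^\mu=-\cO_a,\qquad \omega_a^\mu\nabla_\mu\phi=0 .
\label{omega2}
\end{equation}

For totally antisymmetric $\xi_a^{\mu\nu\rho}$, the vector
\begin{equation}
\delta\omega_a^\mu=\nabla_\nu\big(\xi_a^{\mu\nu\rho}\nabla_\rho\phi\big)
\label{gauge}
\end{equation}
is identically divergence-free and annihilates $\phi$. Hence (\ref{gauge}) is
an off-shell gauge symmetry.

This symmetry accounts for all the local freedom in $\omega_a$. Take two
solutions with the same $g,\phi,c,u$, and let $v^\mu$ be $\sqrt{-g}$ times the
difference of their vectors $\omega_a^\mu$. In a coordinate box
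$(\phi,y^1,y^2,y^3)$, (\ref{omega2}) gives $v^\phi=0$ and $\partial_Av^A=0$.
The Poincar\'e lemma, with $\phi$ as a parameter, gives
$v^A=\partial_B\eta^{AB}$ with $\eta^{AB}$ antisymmetric. This is
(\ref{gauge}) with $\eta^{AB}=\sqrt{-g}\,\xi^{AB\phi}$. Locally and up to
gauge, a solution therefore consists of the functions $f^a$ and a solution of
$S_f$.

To check the signs of the kinetic terms as well, we compute the symplectic
potential, which is the boundary term in $\delta S$ \cite{LeeWald}. The term
$c^a\cO_a$ contains no derivative of $c^a$, so its contribution is the
symplectic potential $\Theta_f^\mu$ of $S_f$. The multiplier term contributes
$-\sqrt{-g}\,\omega_a^\mu(\delta c^a-u^a\delta\phi)$. Along a family of
solutions with $c^a=f^a(\phi)$, the bracket equals $(\delta f^a)(\phi)$. Thus
\begin{equation}
\Theta^\mu=\Theta_f^\mu-\sqrt{-g}\,\omega_a^\mu\,(\delta f^a)(\phi).
\label{theta}
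\end{equation}
At fixed $f$, both the field equations and the symplectic current are exactly
those of (\ref{ST}). For $\gamma,\beta>0$ they describe two gravitons and one
scalar, all with the correct sign of the kinetic term.\footnote{The ghost
discussed in \cite{Oda2} appears when the vector multiplier is replaced by a
gradient inside the action. This weakens $\nabla_\mu\gamma=0$ to
$\Box\gamma=0$. We make no such replacement, and need no BRST quartet to remove
a ghost. The multiplier term is metric independent when written in terms of
$\sqrt{-g}\,\omega_a^\mu$, but the full theory contains gravitons and is not
topological.}

The last term in (\ref{theta}) explains how finitely many fields can suffice.
For a polynomial variation $\delta f^a=\sum_n\delta f^a_n\,\phi^n$, it becomes
$-\sqrt{-g}\sum_n\omega_{a,n}^\mu\,\delta f^a_n$, where
\begin{equation}
\omega_{a,n}^\mu=\phi^n\omega_a^\mu,\qquad
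\nabla_\mu\omega_{a,n}^\mu=-\phi^n\cO_a .
\end{equation}
The second equation follows from (\ref{omega2}). These are the equations and
symplectic terms which the method of \cite{Hajian} assigns to the operators
$\phi^n\cO_a$. The infinite tower of multipliers required by that method
consists here of composite fields. The flux of $\omega_{a,n}$ is conjugate to
$f^a_n$, just as unimodular time is conjugate to $\Lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosmological solutions}

Theorem \ref{local} is local, so we now construct global solutions. Let
$M=I\times\mathbb R^3$, with $I$ an open interval and coordinates $(t,x,y,z)$.
Consider any solution of (\ref{ST}) in which $\phi=\phi(t)$. The metric need
not have any symmetry, so this includes inhomogeneous cosmologies written in
the uniform-$\phi$ slicing. Put $c^a=f^a(\phi)$, $u^a=f^{a\prime}(\phi)$ and
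\begin{equation}
\omega_a^y=-\frac1{\sqrt{-g}}\int_0^y dy\,\sqrt{-g}\,\cO_a,\qquad
\omega_a^t=\omega_a^x=\omega_a^z=0 .
\label{lift}
\end{equation}
Equations (\ref{omega2}) hold on all of $M$. By (\ref{chain}) we have a
solution of (\ref{action}), even where $\dot\phi=0$.

For the flat FRW metric with Hubble parameter $H(t)$, (\ref{lift}) reduces to
\[
\omega_a^y=-y\,\cO_a,\qquad
\cO_a=\big(6\dot H+12H^2,\ \tfrac12\dot\phi^2,\ 1\big).
\]
In particular, the de Sitter and power-law universes of \cite{Oda2} are
solutions of the one action (\ref{action}). Take $\gamma=\frac12$ and
$\beta=1$. The FRW equations are then
\begin{equation}
\dot\phi^2=-2\dot H,\qquad V=3H^2+\dot H,
\label{FRW}
\end{equation}
and they imply the scalar equation when $\dot\phi\ne0$. For $H=s/t$ with $s>0$
we obtain
\[
\phi=\sqrt{2s}\,\ln t,\qquad
-\lambda=V=s(3s-1)\,e^{-\sqrt{2/s}\,\phi}.
\]
This universe accelerates for $s>1$. Its exponential potential is a property of
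the solution, and appears nowhere in the action.

The action (\ref{action}) has two global limitations. First, suppose that a
compact region is bounded by regular level sets of $\phi$. By (\ref{omega2}),
the vector paired with $\lambda$ is tangent to the boundary and has divergence
$-1$. The region would then have zero volume. So there is no solution in which
$\phi$ is a time function with closed spatial sections.

Second, initial data do not determine the integration functions. Every smooth
$H(t)$ with $\dot H<0$ solves (\ref{FRW}) for some potential, as is well known
from potential reconstruction \cite{EM}. Choose two such functions which agree
for $t\le0$ and differ later. They give two solutions of (\ref{action}) in
which all fields agree for $t\le0$. The reason is that (\ref{constraint})
transports $c^a$ only along the level sets of $\phi$, and later level sets
never meet the initial surface. The next two sections remove this ambiguity.

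%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixing the coupling functions by a reference field}

The idea is to store the functions $f^a$ in the spatial profile of an auxiliary
field, and to transfer them to the physical fields by a local constraint.
Introduce a reference scalar $\chi$, a second set of fields
$\hat c^a,\hat u^a,\hat\omega_a^\mu$, and scalars $\sigma_a,\kappa^a$. The
action is
\begin{equation}
S'=S+\dv\Big\{-\hat\omega_a^\mu\big(\nabla_\mu\hat c^a-\hat u^a\nabla_\mu\chi\big)
+\sigma_a\big[c^a-\hat c^a-\kappa^a(\phi-\chi)\big]\Big\}.
\label{reference}
\end{equation}
It is still local and free of parameters. Where $\phi\ne\chi$, the last
constraint only determines $\kappa^a$. Where $\phi=\chi$, it imposes
$c^a=\hat c^a$.

Apart from the metric equation, the field equations are
\begin{gather}
\nabla_\mu c^a=u^a\nabla_\mu\phi,\qquad
\nabla_\mu\hat c^a=\hat u^a\nabla_\mu\chi,\qquad
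c^a-\hat c^a=\kappa^a(\phi-\chi),\label{r1}\\
\omega_a^\mu\nabla_\mu\phi=0,\qquad
\hat\omega_a^\mu\nabla_\mu\chi=0,\qquad
\sigma_a(\phi-\chi)=0,\label{r2}\\
\nabla_\mu\omega_a^\mu=-\cO_a-\sigma_a,\qquad
\nabla_\mu\hat\omega_a^\mu=\sigma_a,\label{r3}\\
\nabla_\mu(\beta\nabla^\mu\phi)-\nabla_\mu(u^a\omega_a^\mu)=\sigma_a\kappa^a,
\qquad
\nabla_\mu(\hat u^a\hat\omega_a^\mu)=\sigma_a\kappa^a .\label{r4}
\end{gather}

Given a hypersurface $\Sigma$, we call a configuration \emph{admissible} if it
satisfies two conditions.
\begin{itemize}
\item[(A1)] $d\chi\neq0$ everywhere, and each level set of $\chi$ is connected
and meets $\Sigma$.
\item[(A2)] $d\phi\neq0$ on a dense set, and every point can be joined to the
set $\{\phi=\chi\}$ by a piecewise smooth curve on which $\phi$ is constant.
\end{itemize}
Neither condition involves the couplings. For the space-times of Section 4, the
second half of (A2) holds whenever $\chi$ takes all real values on each slice
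of constant $t$.

\begin{theorem}\label{real}
(a) For every admissible solution of (\ref{reference}) there are unique smooth
functions $f^a$ on the interval $\chi(M)$ such that $\hat c^a=f^a(\chi)$. They
are determined by the values of $\chi$ and $\hat c^a$ on $\Sigma$. Throughout
$M$ one has $c^a=f^a(\phi)$, and $(g,\phi)$ solves the equations of $S_f$.

(b) Let $f^a$ be arbitrary smooth functions on an open interval $J$. Every
solution of $S_f$ on $I\times\mathbb R^3$ with $\phi=\phi(t)$ and
$\dot\phi\neq0$ on a dense set arises in this way, with $\Sigma=\{t=t_0\}$.
\end{theorem}

\begin{proof}
(a) By (\ref{r1}) and (A1), $\hat c^a$ is constant on each level set of $\chi$.
Hence $\hat c^a=f^a(\chi)$. Since $d\chi\ne0$, the functions $f^a$ are smooth
and $\hat u^a=f^{a\prime}(\chi)$. Every level set meets $\Sigma$, so $f^a$ can
be read off there.

Given $p\in M$, let $p'\in\{\phi=\chi\}$ be the end point of the curve in (A2).
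By (\ref{r1}), $c^a$ is constant along this curve and equals $\hat c^a$ at
$p'$. Therefore
\[
c^a(p)=\hat c^a(p')=f^a(\chi(p'))=f^a(\phi(p)).
\]
It follows that $[u^a-f^{a\prime}(\phi)]\,d\phi=0$. Density and continuity give
$u^a=f^{a\prime}(\phi)$ everywhere.

Now subtract the two equations (\ref{r4}), and use (\ref{r2}) and (\ref{r3}).
The result is
\[
\nabla_\mu(\beta\nabla^\mu\phi)+f^{a\prime}(\phi)\,\cO_a
+\sigma_a\big[f^{a\prime}(\phi)-f^{a\prime}(\chi)\big]=0 .
\]
The last term vanishes, since at each point either $\sigma_a=0$ or $\phi=\chi$.
What remains is the scalar equation of $S_f$. The metric variation of each
multiplier term is proportional to one of the constraints (\ref{r1}). The
metric equation is therefore also that of $S_f$.

(b) Let $\chi=\chi(x)$ be a diffeomorphism of $\mathbb R$ onto $J$. Take
$c^a,u^a,\omega_a$ as in Section 4, and set
\begin{gather*}
\hat c^a=f^a(\chi),\qquad \hat u^a=f^{a\prime}(\chi),\qquad
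\hat\omega_a^\mu=0,\qquad \sigma_a=0,\\
\kappa^a=\int_0^1ds\,f^{a\prime}\big(\chi+s(\phi-\chi)\big).
\end{gather*}
These fields are smooth and satisfy (\ref{r1})--(\ref{r4}) and the metric
equation. The level sets of $\chi$ are the hypersurfaces of constant $x$, which
gives (A1). The lines in the $x$ direction provide the curves in (A2).
\end{proof}

Two admissible solutions with the same data on a Cauchy surface $\Sigma$ thus
have the same coupling functions, including at values which $\phi$ reaches only
later. For $\gamma,\beta>0$, their physical fields are developments of the same
data in the same Einstein--scalar system, after the conformal rescaling
$g\to2\gamma g$. They agree up to a diffeomorphism by the standard uniqueness
theorem \cite{CB}. The two universes at the end of Section 4 now have different
initial data.

The reference field adds no propagating mode. It does not enter the equations
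for $g$ and $\phi$. Its sector adds only
$-\sqrt{-g}\,\hat\omega_a^\mu(\delta f^a)(\chi)$ to (\ref{theta}), and this
vanishes at fixed $f$. Some global condition such as (A2) is needed, however.
In a region which misses $\{\phi=\chi\}$, the last constraint is solved by
$\kappa^a$ and the ambiguity of Section 4 returns.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixing the coupling functions by analytic continuation}

For a complex scalar $\Phi$ there is a mechanism which needs neither a
reference field nor a global condition. Let $c^a$, $u^a$ and $\omega_a^\mu$ be
complex, let $\Psi$ include $\Phi$, and let $S_0$ be any real local action.
Consider
\begin{equation}
S''=S_0[\Psi,c,\bar c,u,\bar u]
-\dv\Big[\omega_a^\mu\big(\nabla_\mu c^a-u^a\nabla_\mu\Phi\big)+{\rm c.c.}\Big].
\label{complex}
\end{equation}
Our main example has $c^a=(\gamma,\beta,\lambda,W)$ and
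\begin{equation}
S_0=\dv\Big[(\Rea\gamma)R-\tfrac12(\Rea\beta)\nabla_\mu\Phi\nabla^\mu\bar\Phi
+\Rea\lambda-|W|^2\Big].
\label{example}
\end{equation}
Since $S_0$ may depend on $u^a$, potentials involving the derivative of a
superpotential, as in supergravity, are also covered.

The field equations are (\ref{constraint})--(\ref{Psi}) with $Z=\Phi$, where
$E_a$ and $F_a$ are the variations at fixed $\bar c$ and $\bar u$, and the
second term of (\ref{Psi}) is accompanied by its complex conjugate. We call a
configuration \emph{nondegenerate} if
\begin{equation}
d\Phi\wedge d\bar\Phi\neq0\quad\text{on }M .
\label{nondeg}
\end{equation}
This is a pointwise open condition, like the invertibility of the metric.

To allow for multivalued couplings, we recall a standard notion
\cite{Forster}. The germs of holomorphic vector-valued functions at points of
$\mathbb C$ form a space on which the base-point projection $\pi$ is a local
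homeomorphism. Each connected component $\cR$ consists of all analytic
continuations of one germ. It is a Riemann surface carrying a single-valued
holomorphic function $f=(f^a)$, and we call $(\cR,f)$ a complete analytic
function. The action $S_f$ is defined for a scalar $\tilde\Phi:M\to\cR$, with
$\Phi=\pi\circ\tilde\Phi$. If $f$ is entire, then $\cR=\mathbb C$ and
$\tilde\Phi=\Phi$.

\begin{theorem}\label{holo}
Let $M$ be any connected four-manifold.

(a) Every nondegenerate solution of (\ref{complex}) determines a unique
complete analytic function $(\cR,f)$ and a unique continuous lift
$\tilde\Phi$ of $\Phi$ such that $c^a=f^a(\tilde\Phi)$ on $M$. The physical
fields solve the equations of $S_f$. The function $(\cR,f)$ is fixed by the
values of $\Phi$ and $c^a$ on any arc on which $\Phi$ is not constant.

(b) For any $(\cR,f)$, every nondegenerate solution of $S_f$ extends to a
solution of (\ref{complex}) on the whole of $M$. Locally, the vectors
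$\omega_a$ are unique up to gauge transformations.

(c) For the action (\ref{example}), every holomorphic germ
$(\gamma,\beta,\lambda,W)$ at a point $\Phi_0$, with $\Rea\gamma(\Phi_0)>0$ and
$\Rea\beta(\Phi_0)>0$, occurs in some nondegenerate solution.
\end{theorem}

We use one result from elliptic theory. \emph{On a connected non-compact
manifold, a scalar second-order linear elliptic operator with smooth complex
coefficients and real principal symbol maps $C^\infty(M,\mathbb C)$ onto
itself.} This is Malgrange's existence theorem \cite{Malgrange} combined with
Aronszajn's unique continuation theorem \cite{Aronszajn}; see also
\cite{Smirnov}.

\begin{proof}
(a) By (\ref{nondeg}), every point $p$ has a coordinate neighborhood
$(\Phi,y^1,y^2)$ which is a disc times a square. There the constraint reads
\[
\partial_{y^A}c^a=0,\qquad \partial_{\bar\Phi}c^a=0,\qquad
\partial_\Phi c^a=u^a .
\]
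So $c^a=f_p^a(\Phi)$ and $u^a=f_p^{a\prime}(\Phi)$ with $f_p$ holomorphic. The
germ of $f_p$ at $\Phi(p)$ is unique because $\Phi$ is an open map. Call this
germ $\tilde\Phi(p)$.

One function $f_p$ serves for the whole neighborhood, so $\tilde\Phi$ is
continuous. As $M$ is connected, its image lies in a single component $\cR$.
The identity (\ref{chain}) and its conjugate hold for holomorphic $f$, and they
turn (\ref{Psi}) into $\delta S_f=0$.

On an arc where $\Phi$ is not constant, choose $p$ at which the tangential
derivative of $\Phi$ is nonzero. The values of $\Phi$ on the arc accumulate at
$\Phi(p)$. The identity theorem then determines $f_p$, and hence $(\cR,f)$.

(b) Put $c^a=f^a(\tilde\Phi)$ and $u^a=f^{a\prime}(\tilde\Phi)$. By
(\ref{chain}), it suffices to solve, for each $a$,
\begin{equation}
\nabla_\mu\omega^\mu=-E,\qquad \omega^\mu\nabla_\mu\Phi=-F
\label{tosolve}
\end{equation}
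globally, with given smooth complex sources.

Choose an auxiliary Riemannian metric $h$ on $M$, and let
$\langle\,,\rangle$ be the complex bilinear extension of $h^{\mu\nu}$. Define
\[
n^\mu=\frac{h^{\mu\nu}\partial_\nu\bar\Phi}{\langle d\Phi,d\bar\Phi\rangle},
\qquad
(D\psi)^\mu=h^{\mu\nu}\partial_\nu\psi-\langle d\psi,d\Phi\rangle\,n^\mu .
\]
Then $n^\mu\partial_\mu\Phi=1$ and $(D\psi)^\mu\partial_\mu\Phi=0$. The vector
$\omega=-Fn+D\psi$ therefore satisfies the second equation in (\ref{tosolve}).
The first becomes
\begin{equation}
P\psi\equiv\nabla_\mu(D\psi)^\mu=-E+\nabla_\mu(Fn^\mu).
\label{P}
\end{equation}
At a real covector $\zeta$, the principal symbol of $P$ is
\[
\langle\zeta,\zeta\rangle
-\frac{|\langle\zeta,d\Phi\rangle|^2}{\langle d\Phi,d\bar\Phi\rangle}.
\]
It is real and, by the Cauchy--Schwarz inequality, non-negative. It vanishes
only if $\zeta$ is a complex multiple of $d\Phi$. By (\ref{nondeg}), no nonzero
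real covector has this form. Hence $P$ is elliptic.

Moreover, $\Phi(M)$ is open in $\mathbb C$, so $M$ is not compact. The theorem
quoted above now gives a global smooth solution of (\ref{P}).

For local uniqueness, note that (\ref{gauge}), with $\phi$ replaced by $\Phi$
and complex $\xi$, is a gauge symmetry of (\ref{complex}). Let $v$ be
$\sqrt{-g}$ times the difference of two solutions of (\ref{tosolve}). In the
coordinates of (a),
\[
v^\Phi=0,\qquad
\partial_{\bar\Phi}v^{\bar\Phi}+\partial_1v^1+\partial_2v^2=0 .
\]
Gauge transformations shift $v^A$ by $\partial_B\eta^{AB}$, where
$A,B\in\{\bar\Phi,1,2\}$. Choosing
$\eta^{\bar\Phi1}=-\int_0^{y^1}dy^1\,v^{\bar\Phi}$ removes $v^{\bar\Phi}$. The
remaining pair $(v^1,v^2)$ is divergence-free on each square, so a suitable
$\eta^{12}$ removes it.

(c) The rescaling $g\to2(\Rea\gamma)\,g$ turns $S_f$ into Einstein gravity with
$8\pi G=1$, coupled to $\Phi$ with a smooth potential and the positive definite
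target metric
\[
\mathcal G=\frac{\Rea\beta}{2\Rea\gamma}\,|d\Phi|^2
+\frac32\,(d\ln\Rea\gamma)^2 .
\]
Take initial data with zero extrinsic curvature, spatial metric
$dx^2+b(x)^2(dy^2+dz^2)$ and $\Phi=\Phi_0+x$. Let the normal derivative
$\dot\Phi(x)$ be a $\mathcal G$-unit vector which is $\mathcal G$-orthogonal to
$\partial_x\Phi$.

The momentum density vanishes, so the momentum constraint holds. The energy
density $\rho$ is a known function of $x$, and the Hamiltonian constraint is
\[
-4\,\frac{b''}{b}-2\Big(\frac{b'}{b}\Big)^2=2\rho(x).
\]
This has a positive solution near $x=0$. Local existence for the Einstein
equations with scalar sources \cite{CB} gives a solution of $S_f$. It is
nondegenerate near the initial surface, since $\dot\Phi$ and $\partial_x\Phi$
are independent over $\mathbb R$. Part (b) completes the proof.
\end{proof}

The calculation leading to (\ref{theta}) applies unchanged to (\ref{example}),
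with the complex conjugate of the last term added. Thus no propagating mode is
introduced here either.

By (c), the Taylor coefficients of the couplings at $\Phi_0$ are restricted
only by convergence and two inequalities. By (a), they are integration
constants. They can also be written as conserved charges,
\begin{equation}
f^a_n=\frac1{2\pi i}\oint_C\frac{c^a\,d\Phi}{(\Phi-\Phi_0)^{n+1}},
\qquad n=0,1,2,\dots,
\end{equation}
where $C$ is a small loop in space-time on which $\Phi$ winds once around
$\Phi_0$. The constraint implies $dc^a\wedge d\Phi=0$, so the integrand is
closed. The loop can therefore be moved to any later time, as long as it avoids
the set $\{\Phi=\Phi_0\}$.

As an explicit example, take $\gamma=\frac12$, $\beta=1$, $\lambda=0$ and
$W=\sqrt2\,q\,e^{-\Phi/\sqrt{2q}}$ with $0<q<1$. For $t>0$, set
\begin{equation}
ds^2=-dt^2+t^2dx^2+t^{2q}(dy^2+dz^2),\qquad
\Phi=\sqrt{2q}\,\ln t+i\sqrt{2q(1-q)}\;x .
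\end{equation}
Here $V=|W|^2=2q^2/t^2$, and
\[
R_{tt}=\frac{2q(1-q)}{t^2},\qquad R^x{}_x=\frac{2q}{t^2},\qquad
R^y{}_y=R^z{}_z=\frac{2q^2}{t^2}.
\]
These satisfy
$R_{\mu\nu}=\partial_{(\mu}\Phi\,\partial_{\nu)}\bar\Phi+g_{\mu\nu}V$. The
scalar equations hold because
$\Box\Rea\Phi=-(2q)^{3/2}/t^2=\partial V/\partial\Rea\Phi$ and
$\Box\operatorname{Im}\Phi=0$. The solution is nondegenerate everywhere, and
(\ref{tosolve}) is solved by $\omega_a=-yE_a\,\partial_y$. In this universe the
values of the fields in any small region fix all the coupling functions for all
time.

If (\ref{nondeg}) fails on a set $K$, Theorem \ref{holo} applies to each
component of $M\setminus K$. Among $2\times4$ real matrices, those of rank one
have codimension three and the zero matrix has codimension eight. By Thom's
transversality theorem \cite{GG}, $K$ is therefore empty or a one-dimensional
submanifold for a generic smooth map $\Phi$. Its complement is then connected
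and dense. A solution of $S_f$ with such a $\Phi$ is recovered except on
curves, where $\omega_a$ may be singular. FRW solutions with $\Phi=\Phi(t)$ are
degenerate everywhere and lie outside this theorem. Homogeneous cosmology with
a real scalar is covered by Theorem \ref{real}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have extended classically induced gravity from integration constants to
integration functions. The construction of \cite{Oda2} induces three numbers,
and that of \cite{Hajian} induces one number for each pair of added fields. The
actions given here have finitely many fields and no parameters, and they induce
the complete functions $\gamma(\phi)$, $\beta(\phi)$ and $V(\phi)$. At fixed
values of these functions, the dynamics and the symplectic current are those of
ordinary scalar-tensor gravity.

We have also shown how the functions become conserved data. With a reference
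field, arbitrary smooth functions of a real scalar are fixed on one initial
surface. With a complex scalar, holomorphic functions are fixed in any small
region. The nondegenerate solutions of one action then reproduce, globally,
those of all the corresponding fixed-coupling theories.

The results have definite limits. Theorem \ref{real} requires the conditions
(A1) and (A2), and its existence statement concerns open universes. Theorem
\ref{holo} requires the nondegeneracy condition (\ref{nondeg}). Each induced
function has at most three arguments, so we have not induced every coupling of
a general higher-derivative theory. As in unimodular gravity, the values of the
couplings are initial data and are not predicted. The Higgs potentials of
\cite{Oda2} do select values, but they put those values back into the action
and make the multipliers propagate.

Our analysis is classical. The next problem is to quantize the reducible gauge
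system (\ref{gauge}) and to find the measure which it gives on the space of
coupling functions. That measure would decide whether some potentials are
preferred over others.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
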